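\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theoremAlph}{Theorem}
\renewcommand{\thetheoremAlph}{\Alph{theoremAlph}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[A Short Construction of Core Metrics in Dimension $6k$]{A Short Construction of Core Metrics on Simply-Connected Manifolds of Dimension $6k$}
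\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reiser associated a simply-connected manifold of dimension $6k$ to every labeled bipartite forest, determined its invariants, and showed that it admits a core metric, hence a metric of positive Ricci curvature. We give a short proof of this theorem that does not rely on the earlier surgery, plumbing and connected sum theorems for positive Ricci curvature. The metrics are assembled with Perelman's gluing theorem, using an explicit neck whose warping functions are two powers of the radial coordinate. The invariants are read off from a cobordism to a disjoint union of sphere bundles.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Positive scalar curvature places no restriction on a closed, simply-connected $6$-manifold \cite{GL80}. Much less is known about positive Ricci curvature, especially for manifolds with large Betti numbers. The basic constructions of such examples are the surgeries of Sha and Yang \cite{SY91}, extended by Wraith \cite{Wr97,Wr98} to boundaries of plumbings, and the connected sums of Perelman \cite{Pe97}. The latter led Burdick \cite{Bu19} to define a \emph{core metric} on a closed manifold $M^n$ as a metric of positive Ricci curvature for which the complement of some embedded disc has as its boundary a unit round sphere with positive semi-definite second fundamental form. By combining these two lines of work, Reiser \cite{Re24} obtained a large class of $6k$-dimensional manifolds with core metrics. The purpose of this article is to give a short and direct proof of his result.

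Let $M^{6k}$ be closed, oriented and simply-connected with torsion-free homology. Its \emph{system of invariants} is $(H^{2k}(M),\mu_M,w_2(M)^k,p_k(M))$. Here $\mu_M$ is the triple cup product evaluated on $[M]$, we regard $w_2(M)^k$ as an element of $H^{2k}(M)\otimes\Z/2$, and we regard $p_k(M)$ as a linear form on $H^{2k}(M)$. Two such systems $(H,\mu,w,p)$ are \emph{equivalent} if an isomorphism of the groups matches the remaining data. An abstract system is \emph{admissible in dimension $6k$} if it is equivalent to that of some $M$ as above.

Following \cite{Re24}, an \emph{algebraic plumbing graph} is a finite bipartite graph $G$ with vertex sets $U$ and $V$ and a labeling $(\alpha,k^+,k^-)\colon U\to\Z\times\N_0^2$. We write $u\sim v$ for adjacent vertices and put $I_u=\{-k^-(u),\dots,k^+(u)\}\setminus\{0\}$. Let $A$ be the free abelian group with coordinates $x_u$ and $y_{u,i}$, where $u\in U$ and $i\in I_u$. Set
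\[
\lambda_k=\nu_k\,\tfrac{3-(-1)^k}{2}\,(2k-1)!,\qquad \text{where }\nu_1=\nu_4=2,\ \nu_2=8,\text{ and }\nu_k=1\text{ otherwise}.
\]
A symmetric trilinear form $\mu^k$ and a linear form $p^k$ on $A$ are defined, for $s=(x_u,y_{u,i})$, by
\begin{equation}\label{EQ:FORMS}
\begin{aligned}
\mu^k(s,s,s)&=\sum_{u\in U}\Big(\frac{\lambda_k}{4}\alpha(u)x_u^3+3x_u\sum_{i\in I_u}\sgn(i)\,y_{u,i}^2\Big),\\
p^k(s)&=\sum_{u\in U}\Big(\lambda_k\alpha(u)+\binom{2k+1}{k}\big(k^+(u)-k^-(u)\big)\Big)x_u.
\end{aligned}
\end{equation}
Let $H_G\subseteq A$ be the common kernel of the forms
\[
\ell_v=\sum_{u\sim v}x_u,\qquad v\in V,
\]
and let $\mu_G^k$ and $p_G^k$ be the restrictions of $\mu^k$ and $p^k$ to $H_G$. Let $w\in H_G$ be the element with all $x_u=0$ and all $y_{u,i}=1$, and let $w_G$ be its class in $H_G\otimes\Z/2$. Finally, $G$ and $k$ determine a plumbing of disc bundles, which we recall in Section \ref{S:PLUMBINGS}. We denote its boundary by $M_G$; in \cite{Re24} it is called $M_{\overline{G}^k}$.

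\begin{theoremAlph}[{\cite[Theorem A]{Re24}}]\label{T:A}
For an algebraic plumbing graph $G$ the following hold.
\begin{enumerate}
\item The system $(H_G,\mu_G^1,w_G,p_G^1)$ is admissible in dimension $6$.
\item If $G$ is a forest and $k\in\N$, then $M_G$ is a closed, simply-connected $6k$-manifold with torsion-free homology that realizes $(H_G,\mu_G^k,w_G,p_G^k)$ and admits a core metric.
\item If $G$ is a forest, then every closed, simply-connected $6$-manifold with torsion-free homology that realizes $(H_G,\mu_G^1,w_G,p_G^1)$ admits a core metric.
\end{enumerate}
\end{theoremAlph}

We also reprove the application given in \cite[Theorem B]{Re24}. It is stated there for odd $l$ and, in the non-spin case, for $k=1$ or $k$ even. Our examples do not need these restrictions.

\begin{theoremAlph}\label{T:B}
Let $k\in\N$ and let $l$ be sufficiently large. There are infinitely many diffeomorphism types of closed, $(2k-1)$-connected manifolds $M^{6k}$ with torsion-free homology and $b_{2k}(M)=l$ such that
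\begin{itemize}
\item $M$ admits a core metric,
\item whenever $M\cong M_1\#M_2$, one of the summands is a homotopy sphere,
\item $M$ is not diffeomorphic to the total space of a linear $S^m$-bundle with $m\geq1$, nor to a homogeneous space, a biquotient, a cohomogeneity one manifold or a Fano manifold.
\end{itemize}
The same is true with ``simply-connected and non-spin'' in place of ``$(2k-1)$-connected''.
\end{theoremAlph}

The geometric part of the proof in \cite{Re24} consists of the plumbing theorem \cite[Theorem B]{Re23} and Burdick's core metrics on projective spaces and connected sums \cite{Bu19,Bu20a}. The plumbing theorem rests on a neck defined by a system of differential equations, whose asymptotics have to be analyzed. The same warping functions enter the later constructions in \cite{Re24a}. We assume none of these results. Apart from standard facts, our proof of Theorem \ref{T:A} quotes Perelman's gluing theorem, the existence of Ricci-positive metrics on sphere bundles with small fibers and, for (1) and (3), Jupp's classification.

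The main simplification is the neck
\[
dt^2+c^2t^{2\beta}\,ds_a^2+c^2t^{2(1+\beta^2)}\,ds_b^2,\qquad t\geq1,
\]
on $S^a\times S^b$, where $\beta$ and $c$ are small. The concavity of the first warping function is of order $\beta$ and the convexity of the second is of order $\beta^2$. This keeps the Ricci curvature positive while the slope of the second function climbs from almost $0$ to almost $1$. The neck allows us to run the induction along $G$ with a single hypothesis that involves no parameters, namely that a manifold bounded by $S^a\times S^b$ is Ricci-positive with convex boundary. It also produces the connected sums, so Perelman's docking station is not needed. On the topological side, one cobordism replaces the computation of the cohomology ring and the graph modifications in \cite[Section 3]{Re24}.

Several ideas are taken from earlier work. Surgery by means of doubly warped products and its iteration along a tree go back to \cite{SY91,Wr97}. Lemma \ref{L:NECK} is a variant of \cite[Theorem A]{Re23}, where the neck likewise transfers convexity from one factor to the other; our contribution is its proof. Lemma \ref{L:ISOTOPY} is Burdick's \cite[Theorem C]{Bu20}. We prove it with a slowly varying cross-section, in the spirit of \cite{Pe97,CN13}. The strategy of first finding a convex sphere and then making it round, and the use of bundle metrics that are products near the boundary, are also due to Burdick \cite{Bu19a,Bu20}; see also \cite[Section 4]{Re23}.

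Section \ref{S:PREL} contains the facts about convex boundaries and sphere bundles that we need. In Section \ref{S:PLUMBINGS} we construct the core metric on $M_G$ and determine its invariants. Theorems \ref{T:A} and \ref{T:B} are deduced in Section \ref{S:6K}.

\section{Preliminaries}\label{S:PREL}

Everything is smooth, and (co)homology has integer coefficients unless indicated. We write $ds_n^2$ for the unit round metric, $S^n(\rho)$ for the round sphere of radius $\rho$ and $S^n_+$ for a closed hemisphere. A \emph{ball} is a closed geodesic ball in a round sphere, and $M\setminus D^n$ is the complement of the interior of an embedded disc. The second fundamental form of a boundary is $\II(X,Y)=g(\nabla_X\nu,Y)$ with $\nu$ the outward unit normal. Reversing the orientation of a manifold changes $(\mu,p)$ to $(-\mu,-p)$, which gives an equivalent system via $-\id$. Hence the convention for orienting boundaries is irrelevant.

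\subsection{Core Metrics}

All gluings will be performed with the following theorem.

\begin{theorem}[{\cite[Section 4]{Pe97}, \cite[Theorem 2]{BWW19}}]\label{T:GLUING}
Let two compact Ricci-positive manifolds be glued along an isometry of boundary components, and suppose that the sum of the second fundamental forms is positive definite. Then the union has a Ricci-positive metric that equals the given ones outside an arbitrarily small neighborhood of the seam.
\end{theorem}

\begin{definition}
Let $P$ be a compact manifold. A metric on $\partial P$ is \emph{fillable} if it is induced by a Ricci-positive metric on $P$ with $\II\geq0$.
\end{definition}

Fillability is invariant under scaling.

\begin{lemma}\label{L:STRICT}
Let $h$ be a fillable metric on $\partial P$.
\begin{enumerate}
\item For all sufficiently small $c>0$, the metric $c^2h$ is induced by a Ricci-positive metric on $P$ for which all principal curvatures of $\partial P$ exceed $2$.
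\item If $P=M\setminus D^n$ and $h=ds_{n-1}^2$, then $M$ admits a core metric.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be a metric as in the definition and let $\psi$ be a function with $\psi=0$ and $\nu(\psi)=1$ on $\partial P$. For small $\varepsilon>0$ the metric $e^{2\varepsilon\psi}g$ is Ricci-positive. It induces $h$ and has second fundamental form $\II+\varepsilon h$. Multiplying it by $c^2$ with $c<\varepsilon/2$ gives (1).

For (2), take the ball of angular radius $R$ in $S^n(c/\sin R)$. Its boundary is $S^{n-1}(c)$ and has principal curvatures $(\cos R)/c$. These exceed $-2$ if $R$ is slightly larger than $\pi/2$, so we can glue the ball to the metric from (1). The resulting metric on $M$ contains a round hemisphere and is a core metric after rescaling.
\end{proof}

For a metric $dt^2+g_t$ on a cylinder, the shape operator of a slice with respect to $\partial_t$ is $S=\frac12g_t^{-1}g_t'$. For $X$ tangent to the slice, the Riccati, Codazzi and Gauss equations give
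\begin{equation}\label{EQ:RIC}
\begin{aligned}
\Ric(\partial_t,\partial_t)&=-\tr S'-\tr S^2,\\
\Ric(\partial_t,X)&=(\operatorname{div}S-d\tr S)(X),\\
\Ric(X,X)&=\Ric^{g_t}(X,X)-g_t\big((S'+(\tr S)S)X,X\big).
\end{aligned}
\end{equation}

\begin{lemma}[Burdick]\label{L:ISOTOPY}
Let $h_s$, $s\in[0,1]$, be a smooth path of Ricci-positive metrics on $\partial P$. If $h_0$ is fillable, then so is $h_1$.
\end{lemma}

\begin{proof}
For $\varepsilon,c\in(0,1)$ consider on $[1,e^{1/\varepsilon}]\times\partial P$ the metric
\[
dt^2+c^2t\,h_s,\qquad s=\varepsilon\log t.
\]
With $K_s=\frac12h_s^{-1}\partial_sh_s$ we have
\[
tS=\tfrac12\id+\varepsilon K_s,\qquad t^2S'=-\tfrac12\id-\varepsilon K_s+\varepsilon^2\partial_sK_s.
\]
The Ricci tensor of a slice and the divergence of an endomorphism do not change when the slice is scaled. So, for $h_s(X,X)=1$, \eqref{EQ:RIC} gives
\[
\Ric(t\partial_t,t\partial_t)=\tfrac14\dim\partial P+O(\varepsilon),\qquad
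\Ric(t\partial_t,X)=O(\varepsilon),\qquad
\Ric(X,X)=\Ric^{h_s}(X,X)+O(c^2),
\]
with constants that depend only on the path. Thus, for small $\varepsilon$ and $c$, the metric is Ricci-positive and the eigenvalues of $tS$ lie in $(0,1)$. By Lemma \ref{L:STRICT} and Theorem \ref{T:GLUING} we can attach the cylinder to $P$ along $t=1$. The new boundary is convex and carries a multiple of $h_1$.
\end{proof}

\subsection{Linear Sphere Bundles}\label{SS:BUNDLES}

Consider a linear sphere bundle with an orthogonal connection over a closed Riemannian manifold. For $r>0$ let $g_r$ be the submersion metric whose horizontal distribution is given by the connection and whose fibers are totally geodesic round spheres of radius $r$.

\begin{theorem}[{\cite{Na79}, \cite[9.59 and 9.70]{Be87}}]\label{T:BUNDLE}
If the base is Ricci-positive and the fibers have dimension at least $2$, then $g_r$ is Ricci-positive for all sufficiently small $r$.
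\end{theorem}

The next lemma is known from \cite{Pe97,Bu19}. Our proof uses a metric in the style of Cheeger \cite{Ch73}.

\begin{lemma}\label{L:CP}
For $m\geq2$ the round metric on the boundary of $\C P^m\setminus D^{2m}$ is fillable.
\end{lemma}

\begin{proof}
This manifold is the Hopf disc bundle $S^{2m-1}\times_{S^1}S^2_+$, that is, one half of the sphere bundle $S^{2m-1}\times_{S^1}S^2\to\C P^{m-1}$. Use the Fubini--Study metric and the Hopf connection, and choose $r<1$ such that $g_r$ is Ricci-positive. The boundary is the fixed set of the fiberwise reflection, so it is totally geodesic. It is the Berger sphere obtained from the unit sphere by scaling the Hopf circles by $r$, whose Ricci eigenvalues are $(2m-2)r^2$ and $2m-2r^2$. These remain positive as $r$ increases to $1$, so Lemma \ref{L:ISOTOPY} applies.
\end{proof}

We now recall the bundles that \cite{Re24} assigns to the vertices $u\in U$. Let $\eta_u$ be an oriented vector bundle of rank $2k+1$ over $S^{4k}$ with stable class $\nu_k\alpha(u)\in\Z\cong\pi_{4k}(\mathrm{BSO})$. Such a bundle exists by \cite[Theorem 1.1 and Proposition 2.1]{DM89}, and any choice is allowed. We use only that $\langle p_k(\eta_u),[S^{4k}]\rangle=\lambda_k\alpha(u)$, see \cite[Theorem 26.5]{BH59}. Let
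\[
B_u=S^{4k}\,\#\,\big(\#_{i\in I_u}\sgn(i)\,\C P^{2k}\big),
\]
and let $\xi_u$ be the pull-back of $\eta_u$ under the degree one map $B_u\to S^{4k}$ that collapses the complement of a disc. Denote the disc and sphere bundles of $\xi_u$ by $\overline{E}_u$ and $E_u$, and put $E=\bigsqcup_uE_u$. Let $\omega_{u,i}\in H^2(B_u)$ be the standard generator of the $i$-th summand. We omit pull-backs along bundle projections from the notation.

\begin{lemma}\label{L:BUNDLE_INV}
There are classes $z_u\in H^{2k}(E_u)$ with value $1$ on a fiber such that $H^*(E_u)$ is a free $H^*(B_u)$-module with basis $1,z_u$, and such that the isomorphism
\[
A\to H^{2k}(E),\qquad (x_u,y_{u,i})\mapsto\sum_u\Big(x_uz_u+\sum_{i\in I_u}y_{u,i}\,\omega_{u,i}^k\Big),
\]
identifies $\mu^k$, $w\bmod2$ and $p^k$ with $\mu_E$, $w_2(E)^k$ and $p_k(E)$.
\end{lemma}

\begin{proof}
By the Gysin sequence, $H^{2k}$ of the sphere bundle of $\eta_u$ is generated by a class $z$ with value $1$ on a fiber. The vertical tangent bundle $T$ has rank $2k$, is stably isomorphic to the pull-back of $\eta_u$, and has Euler class $2z$ because $\chi(S^{2k})=2$. Hence $4z^2=p_k(T)=p_k(\eta_u)$.

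Let $z_u$ be the pull-back of $z$ to $E_u$. The module structure follows from the Leray--Hirsch theorem, and $\langle z_u\theta,[E_u]\rangle=\langle\theta,[B_u]\rangle$ for $\theta\in H^{4k}(B_u)$. The formula for $\mu^k$ now follows from
\[
4z_u^2=p_k(\xi_u),\qquad \langle\omega_{u,i}^{2k},[B_u]\rangle=\sgn(i),\qquad \omega_{u,i}\,\omega_{u,j}=0\quad(i\neq j).
\]
Finally, $TE_u$ is stably isomorphic to the pull-back of $TB_u\oplus\xi_u$, and the characteristic classes of $\xi_u$ vanish in positive degrees below $4k$. It remains to insert $w_2(B_u)=\sum_i\omega_{u,i}\bmod 2$ and $p_k(B_u)=\binom{2k+1}{k}\sum_i\omega_{u,i}^{2k}$.
\end{proof}

\section{Plumbings According to a Bipartite Graph}\label{S:PLUMBINGS}

Let $G$ be an algebraic plumbing graph that is a forest, and set $a=4k-1$ and $b=2k$. For $v\in V$ let $B_v=S^{b+1}$ and $\overline{E}_v=B_v\times D^{a+1}$. For each edge $u\sim v$ choose oriented discs $D^{a+1}\subseteq B_u$ and $D^{b+1}\subseteq B_v$, disjoint for different edges, and oriented trivializations over them. Identify $D^{a+1}\times D^{b+1}\subseteq\overline{E}_u$ with $D^{b+1}\times D^{a+1}\subseteq\overline{E}_v$ by exchanging the factors. Since $a+1$ is even, this respects the orientations. Let $W$ be the boundary connected sum of the resulting components, or a disc if $G$ is empty. Then $M_G=\partial W$.

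Thus, for a tree, $M_G$ is obtained by removing for each edge a set $D^{a+1}\times S^b$ from $E_u$ and a set $S^a\times D^{b+1}$ from $E_v=S^a\times S^{b+1}$, and identifying the two boundaries. For a forest it is the connected sum of these manifolds. We will prove the following two statements.

\begin{proposition}\label{P:CORE}
The manifold $M_G$ admits a core metric.
\end{proposition}

\begin{proposition}\label{P:TOP}
The manifold $M=M_G$ has the following properties.
\begin{enumerate}
\item It is simply-connected and has torsion-free homology. If the forms $\ell_v$, $v\in V$, are linearly independent, then its homology vanishes in odd degrees.
\item For even $j$ with $0<j<4k$ there are injections $H^j(M)\to H^j(E)$ that are compatible with cup products and bijective for $j\neq2k$. For $j=2k$ the image is $H_G$, and the invariants of $M$ correspond to $\mu_G^k$, $w_G$ and $p_G^k$.
\end{enumerate}
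\end{proposition}

\subsection{Construction of the Metrics}

Up to the proof of Proposition \ref{P:CORE} we use only that $a,b\geq2$.

\begin{definition}
A \emph{plug} is a compact, connected, oriented manifold $P$ with an identification $\partial P=S^a\times S^b$ for which $ds_a^2+ds_b^2$ is fillable.
\end{definition}

This condition is symmetric in the two factors and is unaffected if the identification is changed by an element of $\mathrm{O}(a+1)\times\mathrm{O}(b+1)$. By Lemma \ref{L:ISOTOPY} it suffices to verify it for a product of round metrics of any radii.

\begin{lemma}\label{L:NECK}
Let $P$ be a plug and let $D\subseteq S^{b+1}$ be a ball of radius $r<\pi/2$. Then there is $\rho_0>0$ with the following property. Suppose that $\rho<\rho_0$ and that the interior of a compact Ricci-positive manifold $N^{a+b+1}$ contains an isometric copy of $S^a(\rho)\times D$. Then the manifold obtained from $N$ by replacing $S^a\times D$ with $P$ has a Ricci-positive metric that equals the given one outside an arbitrarily small neighborhood of $P$.
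\end{lemma}

\begin{proof}
Fix $\tau\in(\cos r,1)$. For $\beta\in(0,1)$ put $\gamma=1+\beta^2$ and $\sigma=a\beta+b\gamma$. For $0<c<\tau/\gamma$ define $T>1$ by $c\gamma T^{\gamma-1}=\tau$, and consider
\[
dt^2+c^2t^{2\beta}\,ds_a^2+c^2t^{2\gamma}\,ds_b^2\qquad\text{on }[1,T]\times S^a\times S^b.
\]
The operator $tS$ equals $\beta$ on $TS^a$ and $\gamma$ on $TS^b$. By \eqref{EQ:RIC} the mixed Ricci curvatures vanish, and for unit vectors $X$ of $ds_a^2$ and $Y$ of $ds_b^2$ we have
\begin{align*}
t^2\Ric(\partial_t,\partial_t)&=a\beta(1-\beta)-b\gamma\beta^2,\\
\Ric(X,X)&=a-1-c^2t^{2\beta-2}\beta(\sigma-1)\ \geq\ a-1-c^2\beta(\sigma-1),\\
\Ric(Y,Y)&=b-1-c^2t^{2\gamma-2}\gamma(\sigma-1)\ \geq\ b-1-\tau^2(\sigma-1)/\gamma.
\end{align*}
The first expression is positive for small $\beta$, and the last bound tends to $(b-1)(1-\tau^2)>0$ as $\beta\to0$. Fix $\beta$ so that both are positive. Then the metric is Ricci-positive for all small $c$.

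At $t=1$ the induced metric is $c^2(ds_a^2+ds_b^2)$, and the principal curvatures $-\beta$ and $-\gamma$ exceed $-2$. For small $c$ we can therefore attach this cylinder to $P$ by Lemma \ref{L:STRICT} and Theorem \ref{T:GLUING}. Now scale all lengths by $(\sin r)/(cT^\gamma)$. The boundary at $t=T$ becomes
\[
S^a(\rho)\times S^b(\sin r),\qquad \rho=T^{\beta-\gamma}\sin r.
\]
Its principal curvatures are positive along $S^a$ and equal to $\tau/\sin r>\cot r$ along $S^b$. The complement of $S^a(\rho)\times D$ in $N$ has the same boundary metric there, with principal curvatures $0$ and $-\cot r$. Hence Theorem \ref{T:GLUING} applies again. Finally, $\rho$ depends continuously on $c$ and tends to $0$ as $c\to0$, so every sufficiently small value of $\rho$ occurs.
\end{proof}

\begin{corollary}\label{C:PLUGS}
Let $D_1,\dots,D_m$ be disjoint balls in the interior of $S^{b+1}_+$, where $m\geq0$. If each $S^a\times D_i\subseteq S^a\times S^{b+1}_+$ is replaced by a plug, then the result is a plug. The same holds with the roles of the two factors exchanged.
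\end{corollary}

\begin{proof}
The product $S^a(\rho)\times S^{b+1}_+$ is Ricci-positive with totally geodesic boundary. For small $\rho$ apply Lemma \ref{L:NECK} to each $D_i$.
\end{proof}

For a plug $P$ let $\widehat{P}=P\cup_{S^a\times S^b}(D^{a+1}\times S^b)$.

\begin{proposition}\label{P:CLOSE}
If $P_1,\dots,P_m$ are plugs, then $\widehat{P}_1\#\dots\#\widehat{P}_m$ admits a core metric.
\end{proposition}

\begin{proof}
Let $n=a+b+1$. Write the points of $S^n$ as $(\sin t\cdot x,\cos t\cdot y)$ with $t\in[0,\pi/2]$, $x\in S^a$ and $y=(y_0,\dots,y_b)\in S^b$. The map
\[
\Pi\colon S^n\to S^{b+1}_+,\qquad(\sin t\cdot x,\cos t\cdot y)\mapsto(\sin t,\cos t\cdot y),
\]
is a product with fiber $S^a$ over the interior. The round metric on $S^{b+1}_+$ is $dt^2+\cos^2t\,ds_b^2$. Choose disjoint half-balls $Q_1,\dots,Q_m\subseteq S^{b+1}_+\cap\{y_0>0\}$ with centers on the boundary $t=0$, and a ball $D_i$ in the interior of each $Q_i$. Let $M$ be obtained from $S^n$ by replacing each $\Pi^{-1}(D_i)=S^a\times D_i$ with $P_i$.

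We first identify $M$, compare \cite[Proposition 2.6]{CW17} and \cite[Section 3.1]{Re24}. The sets $\Pi^{-1}(Q_i)$ are disjoint balls in $S^n$. Hence $M$ is the connected sum of the manifolds obtained by making one replacement at a time. If we move and resize $D_i$ to the ball $\{t\geq\pi/4\}$, its preimage has complement $\{t\leq\pi/4\}=D^{a+1}\times S^b$. So the $i$-th summand is $\widehat{P}_i$. Its orientation can be prescribed by composing the attaching map with a reflection of $S^a$ if necessary.

To construct the metric, let $\mathcal{F}$ be the set of smooth concave functions $f\colon[0,\pi/2]\to[0,1]$ that are odd at $0$ and even at $\pi/2$ and satisfy $f'(0)=1$. This set is convex and contains $\sin$. For $f\in\mathcal{F}$ and $j\geq1$,
\[
g_{f,j}=dt^2+f(t)^2\,ds_a^2+\cos^2t\,ds_j^2
\]
is a smooth metric on $S^{a+j+1}$. By \eqref{EQ:RIC} its Ricci eigenvalues for $0<t<\pi/2$ are
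\[
j-a\frac{f''}{f},\qquad -\frac{f''}{f}+(a-1)\frac{1-f'^2}{f^2}+j\frac{f'\tan t}{f},\qquad j+a\frac{f'\tan t}{f}.
\]
Since $0\leq f'\leq1$ and $f\leq\min(1,\tan t)$, the middle one is at least $1-f'^2+f'\geq1$. The other two are also at least $1$, so $\Ric\geq1$ everywhere by continuity.

Fix a smooth concave function $\varphi$ on $[0,\infty)$ with $\varphi(t)=t$ near $0$ and $\varphi=1$ on $[2,\infty)$. For small $\rho$ the function $f(t)=\rho\varphi(t/\rho)$ lies in $\mathcal{F}$ and equals $\rho$ on all $D_i$. The disc $\{y_0\geq0\}\subseteq(S^n,g_{f,b})$ then contains the products $S^a(\rho)\times D_i$ in its interior. Its boundary is the fixed set of a reflection, hence totally geodesic, and carries the metric $g_{f,b-1}$. By Lemma \ref{L:NECK}, for small $\rho$ this metric is fillable as a metric on $\partial(M\setminus D^n)$. The segment from $f$ to $\sin$ in $\mathcal{F}$ joins it to the round metric through Ricci-positive metrics. Lemma \ref{L:ISOTOPY} and Lemma \ref{L:STRICT}(2) complete the proof.
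\end{proof}

\begin{proof}[Proof of Proposition \ref{P:CORE}]
We start with two kinds of plugs. The first is $(\pm\C P^{2k}\setminus D^{4k})\times S^b$, which is a plug by Lemma \ref{L:CP}. The second is the restriction of the sphere bundle of $\eta_u$ to $S^{a+1}_+$, with its boundary identified by a trivialization over a neighborhood of the opposite hemisphere. To see that it is a plug, choose a connection that is trivial in this trivialization near the equator. Over the round base, the metric $g_r$ of Theorem \ref{T:BUNDLE} is then a product near the equator, so the boundary is a totally geodesic $S^a(1)\times S^b(r)$.

The bundle $\xi_u$ is trivial outside a disc. Hence $E_u$ arises from $S^{a+1}\times S^b$ by replacing $|I_u|$ sets of the form $\text{ball}\times S^b$ with plugs of the first kind, and one more with a plug of the second kind.

We may assume that each component of $G$ meets $U$. Indeed, an isolated vertex of $V$ yields $S^a\times S^{b+1}$, and so does the path $v\sim u\sim v'$ with all labels zero. Now let $G'$ be a component, choose a root $u_0\in U$ in it, and choose one additional disc in $B_{u_0}$. Every vertex of $G'$ then has a distinguished disc. For the root it is the additional one, and for any other vertex it is the one belonging to the edge that leads to the root.

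By the disc theorem \cite[Theorem 5.5]{Pa59} we may assume that at each vertex the distinguished disc is the lower hemisphere of $S^{a+1}$ or $S^{b+1}$. We may also assume that all other discs, including those of the previous paragraph, are disjoint balls in the open upper hemisphere, and that plumbing uses the product trivializations. Apply Corollary \ref{C:PLUGS} inductively, starting at the leaves. It shows that the piece of $M_{G'}$ belonging to a vertex and all its descendants, with the part over the distinguished disc removed, is a plug. At the root we obtain a plug $P$ with $\widehat{P}\cong M_{G'}$. Proposition \ref{P:CLOSE}, applied to these plugs for all components, gives a core metric on $M_G$.
\end{proof}

\subsection{Fundamental Group, Cohomology and Characteristic Classes}

\begin{proof}[Proof of Proposition \ref{P:TOP}]
(1) Each connected summand of $M$ is glued from simply-connected pieces along copies of $S^a\times S^b$ according to a tree. So $M$ is simply-connected by van Kampen's theorem.

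The manifold $W$ is homotopy equivalent to the wedge of all $B_u$ and $B_v$. Its homology is therefore free, we have $H_{4k}(W)=\Z^U$, and the only group in odd degree is $H_{2k+1}(W)=\Z^V$. Consider
\[
\phi_j\colon H_j(W)\to H_j(W,M)\cong H^{6k+1-j}(W).
\]
One of $j$ and $6k+1-j$ is odd, so $\phi_j=0$ unless $j=4k$ or $j=2k+1$. In these two degrees $\phi_j$ is given by the intersection numbers of the $B_u$ with the $B_v$. Up to sign it is thus the matrix $L=(\ell_v)_{v\in V}\colon\Z^U\to\Z^V$ or its transpose, respectively.

A forest has at most one perfect matching, so the Leibniz expansion of any minor of $L$ has at most one non-zero term. Hence all minors are $0$ or $\pm1$, and by the Smith normal form $L$ and $L^\top$ have free cokernels. The exact sequences
\[
0\to\coker\phi_{j+1}\to H_j(M)\to\ker\phi_j\to0
\]
show that $H_*(M)$ is free. In odd degrees the only contributions are $\coker L$ and $\ker L^\top$, and both vanish if the $\ell_v$ are linearly independent.

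(2) Remove from $W$ the open disc bundles of radius $\frac12$ around the $B_u$. This leaves an oriented cobordism $X$ between $E$ and $M$. By excision, $H_*(X,E)\cong H_*(W,\bigsqcup_uB_u)$. These groups are free, and in degrees greater than $1$ they are concentrated in degree $2k+1$, where the punctured spheres $B_v\cap X$ form a basis.

By Lefschetz duality, $H^j(X,M)\cong H_{6k+1-j}(X,E)=0$ for $j<4k$. So restriction gives $H^j(X)\cong H^j(M)$ for $j\leq4k-2$. On the other side, for even $j>0$ we have an exact sequence
\[
0\to H^j(X)\to H^j(E)\xrightarrow{\ \delta\ }H^{j+1}(X,E),
\]
whose last term vanishes unless $j=2k$. The boundary of $B_v\cap X$ consists of one fiber of $E_u$ for each $u\sim v$, and all these fibers occur with the same sign. Hence in degree $2k$, in the coordinates of Lemma \ref{L:BUNDLE_INV}, the components of $\delta$ are $\pm\ell_v$. Thus $\ker\delta=H_G$, and we have obtained the required injections.

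The classes $[M]$ and $[E]$ have the same image in $H_{6k}(X)$, and $TX$ restricts stably to $TM$ and $TE$. For $s,s',s''\in H^{2k}(X)$, each of $ss's''$ and $p_k(X)s$ therefore takes the same value on $M$ as on $E$. By Lemma \ref{L:BUNDLE_INV} this identifies $\mu_M$ and $p_k(M)$ with $\mu_G^k$ and $p_G^k$. Finally, $H^{2k}(X;\Z/2)\to H^{2k}(E;\Z/2)$ is injective as well. So $w_2(X)^k$ is the reduction of the extension of $w\in H_G$ to $X$, and restricting to $M$ gives $w_2(M)^k=w_G$.
\end{proof}

\section{Simply-Connected $6k$-Dimensional Manifolds}\label{S:6K}

\subsection{Algebraic Plumbing Graphs and the Classification of Jupp}

\begin{theorem}[{\cite[Theorem 1]{Ju73}}]\label{T:JUPP}
A closed, oriented, simply-connected $6$-manifold with torsion-free homology is determined up to diffeomorphism by $b_3$ and the equivalence class of its system of invariants. The systems $(H,\mu,w,p)$ that occur are exactly those with $\mu(s,s,s)\equiv p(s)\bmod48$ for every $s\in H$ that reduces to $w$.
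\end{theorem}

\begin{proof}[Proof of Theorem \ref{T:A}]
(1) If $s\in H_G$ reduces to $w_G$, then each $x_u=2m_u$ is even and each $y_{u,i}$ is odd. Since $\lambda_1=4$, we get from \eqref{EQ:FORMS} that
\[
\mu^1(s,s,s)-p^1(s)=\sum_{u\in U}\Big(8\alpha(u)(m_u^3-m_u)+6m_u\sum_{i\in I_u}\sgn(i)(y_{u,i}^2-1)\Big).
\]
This is divisible by $48$, because $6\mid m_u^3-m_u$ and $8\mid y_{u,i}^2-1$. Now apply Theorem \ref{T:JUPP}.

(2) This follows from Propositions \ref{P:CORE} and \ref{P:TOP}.

(3) Let $M$ be such a manifold. By Poincar\'e duality, $b_3(M)=2r$ is even. Delete vertices from $V$ until the remaining $\ell_v$ form a basis of the rational span of the original ones. By Proposition \ref{P:TOP}, the manifold of the new forest has $b_3=0$. Then add $r$ isolated vertices to $V$, each of which contributes a summand $S^3\times S^3$, and call the result $G'$. Neither step changes the system of invariants of the graph. So $M\cong M_{G'}$ by (2) and Theorem \ref{T:JUPP}, and $M_{G'}$ admits a core metric by (2).
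\end{proof}

\subsection{Examples with Large Betti Numbers}

\begin{proof}[Proof of Theorem \ref{T:B}]
Let $\varepsilon\in\{0,1\}$, let $n=l-\varepsilon\geq7$, and let $d\geq\binom{2k+1}{k}$ be an integer. Take for $G$ the star with center $v\in V$ and leaves $u_0,\dots,u_n$, labeled by $\alpha(u_0)=-d$, $k^+(u_0)=\varepsilon$ and $\alpha(u_i)=1$ for $i\geq1$, with all other labels zero. Put $M=M_G$. The group $H_G$ has coordinates $x_i=x_{u_i}$ for $1\leq i\leq n$ and, if $\varepsilon=1$, one further coordinate $y$. We set $y=0$ if $\varepsilon=0$. With $x_0=-(x_1+\dots+x_n)$ and $\kappa=\lambda_k/4$, the cubic and linear forms of $M$ are
\[
\mu=\kappa(x_1^3+\dots+x_n^3-d\,x_0^3)+3x_0y^2,\qquad p=\Big(\varepsilon\binom{2k+1}{k}-\lambda_k(d+1)\Big)x_0.
\]
By Propositions \ref{P:CORE} and \ref{P:TOP}, $M$ has a core metric, its homology is free and concentrated in even degrees, and $b_{2k}(M)=l$. It is $(2k-1)$-connected if $\varepsilon=0$, and it is simply-connected and non-spin if $\varepsilon=1$. Different values of $d$ are distinguished by the divisibility of $p_k(M)$.

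\emph{Connected sums.} A decomposition $M=M_1\#M_2$ gives a splitting $H=Y\oplus Z$ of $H=H^{2k}(M;\R)$ with $\mu(s,t,\cdot)=0$ for all $s\in Y$ and $t\in Z$. Write $s_i=x_i(s)$ and $s_y=y(s)$, and likewise for $t$. The condition reads
\begin{equation}\label{EQ:SPLIT}
\kappa s_1t_1=\dots=\kappa s_nt_n=s_yt_y-\kappa d\,s_0t_0,\qquad s_0t_y+s_yt_0=0.
\end{equation}
Suppose that $s_1t_1$ does not vanish identically on $Y\times Z$. Then $x_1,\dots,x_n$ are proportional on $Y$ and also on $Z$, so they span a space of dimension at most $2$. This is false. Hence $s_it_i=0$ for $i\geq1$, and \eqref{EQ:SPLIT} gives $\kappa d(s_0t_0)^2=-(s_yt_0)^2$, so that $s_0t_0=0$ as well.

Each of $x_0,\dots,x_n$ therefore vanishes on $Y$ or on $Z$, say $x_0|_Y=0$. The sum of those $x_i$, $i\geq1$, that do not vanish on $Y$ is zero on both $Y$ and $Z$. By linear independence there are no such $x_i$. Since $x_0|_Z\neq0$, the last equation in \eqref{EQ:SPLIT} gives $y|_Y=0$. Thus $Y=0$.

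We may therefore assume that $H^{2k}(M_1)=0$. If $k=1$ or $\varepsilon=0$, then $M$ has no other cohomology in the degrees $1,\dots,3k$. Otherwise, by Proposition \ref{P:TOP} and Lemma \ref{L:BUNDLE_INV}, the cohomology in these degrees is generated by $H^{2k}(M)$ and the generator $\omega=\omega_{u_0,1}$ of $H^2(M)\cong\Z$. As $\omega^k\neq0$, the class $\omega$ comes from $M_2$. In both cases $H^j(M_1)=0$ for $0<j\leq3k$. Being simply-connected, $M_1$ is a homotopy sphere by Poincar\'e duality.

\emph{Sphere bundles.} Suppose that $M\to B$ is a linear $S^m$-bundle with $m\geq1$. Then $B$ is simply-connected, and $m$ is even because $\chi(M)>0$. So the real Euler class vanishes and $b_j(M)=b_j(B)+b_{j-m}(B)$ for all $j$. If $m<2k$, this and Proposition \ref{P:TOP} give the contradiction
\[
l\leq b_{2k+m}(M)+b_{2k-m}(M)=b_{2k+m}(E)+b_{2k-m}(E)\leq4.
\]
If $m\geq2k$, then $H^{2k}(B;\R)$ has codimension at most $1$ in $H$, and $\mu$ vanishes on it. Intersecting it with $\{x_0=y=0\}$, we obtain a subspace $F\subseteq\R^n$ of codimension at most $2$ on which $x_1^3+\dots+x_n^3$ vanishes. Choose $s\in F$ with at least $n-2\geq5$ non-zero coordinates. The quadratic form $t\mapsto\sum_is_it_i^2$ on $\R^n$ has rank at least $5$. By polarization it vanishes on $F$, so its rank is at most $4$, again a contradiction.

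\emph{The remaining classes.} Here we argue as in \cite{Re24}. Closed homogeneous spaces and biquotients have metrics of non-negative sectional curvature, and closed cohomogeneity one manifolds have almost non-negative sectional curvature \cite{ST04}. By Gromov's theorem \cite{Gr81}, the Betti numbers of all these spaces are bounded in terms of the dimension. Fano manifolds of a given dimension form finitely many deformation types \cite{KMM92}. So $M$ belongs to none of these classes once $l$ is large.
\end{proof}

\end{document}
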